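\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\Q{\mathcal{Q}}
\newcommand\Arf{\operatorname{Arf}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ker{\operatorname{Ker}}

\begin{document}
\title{Syzygetic vanishing thetanulls and Gaussian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest number of syzygetic vanishing thetanulls on a $g$-dimensional abelian variety associated to a unimodular Gaussian lattice lies between $2^g-2(3/2)^g$ and $2^g-(3/2)^g$. Beauville had found about $2^{g-1}$ of them and suggested that his number might be maximal; this is true only for $g=4$. The upper bound comes from the Frobenius morphism in characteristic $3$, and holds for every principally polarized abelian variety with good reduction at $3$.
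\end{abstract}
\maketitle

\section*{Introduction}
A set of theta characteristics of a principally polarized abelian variety (p.p.a.v.) is \emph{syzygetic} if it is contained in an affine subspace all of whose elements are even. In dimension $g$ a maximal syzygetic set has $2^g$ elements. We ask how many of the corresponding thetanulls can vanish.

The question comes from \cite{B}. A \emph{Gaussian lattice} is a positive definite integral lattice $\Gamma$, of rank $2g$, with an isometry $i$ of square $-1$. When $\Gamma$ is unimodular, $A_\Gamma=\Gamma_\R/\Gamma$ is a p.p.a.v. When $\Gamma$ is also even (so that $4\mid g$), the $i$-invariant theta divisors form a maximal syzygetic set. By computing their multiplicities at $0$ modulo $4$, Beauville shows that at least
\[b_g:=2^{\frac g2-1}\bigl(2^{\frac g2}-(-1)^{\frac g4}\bigr)\]
of them, about one half, give vanishing thetanulls. For $\Gamma=E_8$ these are the $10$ vanishing thetanulls of Varley's fourfold \cite{V}. He suggests (\cite{B}, end of \S 3) that $b_g$ might be the maximum for a syzygetic set.

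We will see that almost all the thetanulls in a maximal syzygetic set can vanish, and we determine up to a factor $2$ how many must remain:

$\bullet$ For every unimodular Gaussian lattice $\Gamma$, each maximal syzygetic set of $A_\Gamma$ has at least $(3/2)^g$ nonzero thetanulls. This holds more generally for p.p.a.v.'s with good reduction at $3$ (\ref{red}), in particular for all those with complex multiplication.

$\bullet$ For $\Gamma=\Z[i]^g$ some maximal syzygetic set has fewer than $2(3/2)^g$ nonzero thetanulls. For the indecomposable lattices $\Gamma_{2g}$ of \cite{B} there is one with fewer than $4(3/2)^g$.

$\bullet$ For $g\geq 12$ divisible by $4$, there is an indecomposable even unimodular Gaussian lattice for which more than $2^g-2^{\frac{3g}{4}+2}$ of the $i$-invariant thetanulls vanish.

$\bullet$ On an arbitrary complex p.p.a.v., the number $n$ of nonzero thetanulls in a maximal syzygetic set satisfies $\binom n2\geq 2^g-1$.

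It follows that $b_g$ is the maximum for $g=4$ and for no larger $g$. We have not been able to remove the hypothesis of good reduction from the first statement (see (\ref{open})).

The best lower bound for $n$ that we know of in the literature is $g+1$; it appears in the proof of the main theorem of Auffarth, Pirola and Salvati Manni \cite{APS}. For the set of \emph{all} characteristics the sharp lower bound is $3^g$, by Pareschi and Salvati Manni (\cite{PS}; see also the note appended to the arXiv version of \cite{APS}). We borrow from their proof the idea of counting dimensions in a multiplication map onto the theta functions of order $6$. The new point is that the squares of $2^g$ translates of the theta function suffice to make such a map surjective. We prove this by passing from squares to cubes, which in characteristic $3$ are pull-backs under Frobenius. The count for $\Z[i]^g$ is, in another language, the one used by Barnes and Jaffe \cite{BJ} and by Kuang and Wang \cite{KW} to cover $\{0,1,2\}^g$ by binary subcubes.

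\section{Syzygetic sets}
\subsection{Linear algebra over $\F_2$}\label{f2}
Let $A=V/\Gamma$ be a complex p.p.a.v. of dimension $g\geq1$. The polarization is a positive hermitian form $H$ on $V$, linear in the second variable, whose imaginary part $E$ is integral and unimodular on $\Gamma$. It induces a symplectic form $e$ on $A_2:=\Gamma/2\Gamma$. The theta characteristics are the functions $q:A_2\to\F_2$ such that $q(x+y)=q(x)+q(y)+e(x,y)$. They form an affine space $\Q$ over $A_2$, with $(q+a)(x)=q(x)+e(a,x)$, and we have
\begin{equation}\label{arf}
\Arf(q+a)=\Arf(q)+q(a)\,.
\end{equation}
The form $q$ is \emph{even} if $\Arf(q)=0$, or equivalently if it vanishes on some Lagrangian subspace. There are $2^{g-1}(2^g+1)$ even forms, and the symplectic group permutes them transitively.

For an isotropic subspace $I\subset A_2$ we denote by $\Q(I)$ the set of forms which vanish on $I$. It is an affine subspace of $\Q$ with direction $I^\perp$.

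\begin{lem}\label{mean}
$a)$ The maximal syzygetic sets are the sets $\Q(K)$, with $K$ Lagrangian.

$b)$ Let $I$ be isotropic of dimension $g-r$, and let $N$ be a set of even forms. The mean value of $\#(N\cap\Q(K))$ over the Lagrangian subspaces $K\supset I$ is $\dfrac{2}{2^r+1}\,\#(N\cap \Q(I))$.
\end{lem}
\begin{proof}
$a)$ By (\ref{arf}), an affine subspace $q+J$ consists of even forms if and only if $q$ is even and vanishes on $J$. By Witt's theorem $q$ then vanishes on a Lagrangian $K\supset J$, so that $q+J\subset\Q(K)$. Conversely each $\Q(K)$ consists of $2^g$ even forms.

$b)$ A form $q\in\Q(I)$ induces a form on $I^\perp/I$ with the same Arf invariant, and each theta characteristic of $I^\perp/I$ is obtained $2^{g-r}$ times. Hence $\Q(I)$ contains $2^{g-1}(2^r+1)$ even forms. For such a form $q$, let $p$ be the proportion of the Lagrangians $K\supset I$ on which $q$ vanishes. By transitivity, applied to $I^\perp/I$, it does not depend on $q$. Since $\#\Q(K)=2^g$ we get $2^{g-1}(2^r+1)\,p=2^g$, and the assertion follows by summing over $q\in N\cap\Q(I)$.
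\end{proof}

\subsection{Thetanulls}\label{null}
We view $q\in\Q$ also as a function on $\Gamma$. Up to a scalar there is a unique nonzero entire function $\theta_q$ on $V$ such that
\begin{equation}\label{auto}
\theta_q(z+\gamma)=(-1)^{q(\gamma)}\exp\bigl(\pi H(\gamma,z+\tfrac\gamma2)\bigr)\,\theta_q(z)
\end{equation}
for all $\gamma\in\Gamma$. It has the parity of $q$. A \emph{vanishing thetanull} is an even form $q$ with $\theta_q(0)=0$. For $I$ isotropic we put
\[n(A,I):=\#\{q\in\Q(I)\ |\ \theta_q(0)\neq0\}\,.\]
Thus for $K$ Lagrangian, $\Q(K)$ contains exactly $2^g-n(A,K)$ vanishing thetanulls.

The functions $\theta_q$ of a product of p.p.a.v.'s are the products of those of the factors, so $n(A\times A',I\oplus I')=n(A,I)\,n(A',I')$. On an elliptic curve the three even forms have $\theta_q(0)\neq 0$.

If $\Gamma$ is an even unimodular Gaussian lattice and $A=A_\Gamma$, the subspace $A_i:=(1+i)A_2$ is Lagrangian, and $\Q(A_i)$ is the set of $i$-invariant forms (\cite{B}, 2.2 and Remark 1).

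\subsection{Squares of theta functions}\label{squares}
Let $K\subset A_2$ be Lagrangian. Since $\mathrm{Sp}(2g,\Z)\to\mathrm{Sp}(2g,\F_2)$ is onto, we can write $A=\C^g/(\Z^g+2\tau\Z^g)$, with $\tau$ in the Siegel upper half-space, in such a way that $K$ is the image of $2\tau\Z^g$. The classical characteristic $\left[\begin{smallmatrix}\sigma\\ \delta\end{smallmatrix}\right]$, for $\sigma,\delta\in(\Z/2)^g$, corresponds to the form $m+2\tau m'\mapsto m\cdot m'+\sigma\cdot m+\delta\cdot m'$. It belongs to $\Q(K)$ if and only if $\delta=0$. Put
\[\vartheta(z)=\sum_{m\in\Z^g}e^{\pi i\,m\cdot\tau m+2\pi i\,m\cdot z}\ ,\qquad
f_\sigma(z)=\sum_{m\in\Z^g+\frac\sigma2}e^{2\pi i\,m\cdot\tau m+4\pi i\,m\cdot z}\ .\]
The thetanulls of $A$ indexed by $\Q(K)$ are then the numbers $c_\sigma:=f_\sigma(0)$.

Let $B:=\C^g/(\Z^g+\tau\Z^g)$. It is the quotient of $A$ by a group of $2$-torsion points, and $\vartheta$ defines a symmetric theta divisor $\Theta$ on $B$. The $f_\sigma$ form a basis of $H^0(B,\cO_B(2\Theta))$, and Riemann's addition formula gives
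\begin{equation}\label{add}
\vartheta(z+y+\tfrac\delta2)\,\vartheta(z-y+\tfrac\delta2)=\sum_\sigma(-1)^{\sigma\cdot\delta}f_\sigma(y)f_\sigma(z)\,.
\end{equation}
Take $y=0$. As the matrix $\bigl((-1)^{\sigma\cdot\delta}\bigr)$ is invertible, the functions $\vartheta(z+\frac\delta2)^2$ span the same space as the $c_\sigma f_\sigma$. Therefore
\begin{equation}\label{span}
n(A,K)=\dim\,\bigl\langle\,\vartheta(z+\tfrac\delta2)^2\ \big|\ \delta\in(\Z/2)^g\,\bigr\rangle\,.
\end{equation}

\begin{prop}\label{sum}
For every complex p.p.a.v. $A$ and every Lagrangian $K\subset A_2$, the number $n=n(A,K)$ satisfies $\binom n2\geq 2^g-1$.
\end{prop}
\begin{proof}
It suffices to show that for each $\varepsilon\in(\Z/2)^g$ there exists $\sigma$ with $c_\sigma c_{\sigma+\varepsilon}\neq0$. Suppose that this fails for some $\varepsilon$; lift it to $\Z^g$ and put $x=\tau\varepsilon/2$. Completing the square gives $f_\sigma(x)=e^{-\pi i\,\varepsilon\cdot\tau\varepsilon/2}\,c_{\sigma+\varepsilon}$. So (\ref{add}), with $y=0$ and $z=x$, shows that $\vartheta(x+\frac\delta2)=0$ for all $\delta$. Now take $y$ arbitrary and $z=x-y$. The left-hand side of (\ref{add}) vanishes for all $\delta$, hence $f_\sigma(y)f_\sigma(x-y)=0$ for all $\sigma$ and $y$. This is impossible, since $f_\sigma$ is a nonzero entire function.
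\end{proof}

\section{Theta divisors in characteristic 3}
\subsection{Translates of a theta divisor}\label{trans}
In this section $B$ is an abelian variety of dimension $g$ over an algebraically closed field $k$ of characteristic $\neq2$, and $\Theta$ is an effective divisor defining a principal polarization. We put $L=\cO_B(\Theta)$, and $\Theta_x=t_x^*\Theta$, where $t_x$ is the translation by $x\in B(k)$. We fix a subgroup $T\subset B[2]$ which is Lagrangian for the Weil pairing.

For $\delta\in T$ the theorem of the square provides a section $s_\delta$ of $L^2$ with divisor $2\Theta_\delta$. We denote by $W\subset H^0(B,L^2)$ the span of the $s_\delta$. In the situation of (\ref{squares}), with $T=\frac12\Z^g/\Z^g$, formula (\ref{span}) says that $\dim W=n(A,K)$.

For $d\geq1$ and $\beta\in\Pic^0(B)$, consider the sum of the inclusion maps
\[\mu_d(\beta):\ \bigoplus_{\delta\in T}H^0\bigl(B,(L^{2d}\otimes\beta)(-d\Theta_\delta)\bigr)\longrightarrow H^0(B,L^{2d}\otimes\beta)\,.\]
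Both sides have dimension $(2d)^g$. The case $d=1$ is a standard application of Mumford's theory; we include the proof.

\begin{lem}\label{one}
The map $\mu_1(\beta)$ is bijective for $\beta$ in a nonempty open subset of $\Pic^0(B)$.
\end{lem}
\begin{proof}
We use the following facts from \cite{M}, \S1. The theta group of $L^2$, a central extension of $B[2]$ by $k^*$, acts irreducibly on $H^0(B,L^2)$. The group $T$ lifts to a subgroup of the theta group, and each character of $T$ then occurs exactly once in $H^0(B,L^2)$.

The morphism $\varphi:B\to|2\Theta|$ given by $\varphi(y)=\Theta_y+\Theta_{-y}$ satisfies $t_a^*\varphi(y)=\varphi(y+a)$ for $a\in B[2]$. By irreducibility of the representation, its image lies in no hyperplane. So for $y$ in a nonempty open subset of $B$, an equation of $\varphi(y)$ has a nonzero component on each of the $2^g$ eigenlines of $T$. For such $y$ the divisors $\varphi(y+\delta)$, $\delta\in T$, are linearly independent, and so are their translates $\Theta_\delta+\Theta_{\delta-2y}$. This means that $\mu_1(\beta)$ is bijective for $\beta=t_{-2y}^*L\otimes L^{-1}$. Since $y\mapsto\beta$ is an isogeny, the lemma follows.
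\end{proof}

\subsection{The Frobenius morphism}
\begin{prop}\label{three}
Assume that $k$ has characteristic $3$. There exists $\beta\in\Pic^0(B)$ such that $\mu_3(\beta)$ is bijective. For such $\beta$ the multiplication map
\[W\otimes H^0(B,L^4\otimes\beta)\longrightarrow H^0(B,L^6\otimes\beta)\]
is surjective. In particular $\dim W\geq(3/2)^g$.
\end{prop}
\begin{proof}
Let $B'$, $L'$, $\Theta'_\delta$ be deduced from $B$, $L$, $\Theta_\delta$ by base change under the automorphism $\lambda\mapsto\lambda^3$ of $k$, and let $F:B\to B'$ be the relative Frobenius morphism. It is an isogeny, and we have $F^*L'=L^3$ and $F^*\Theta'_\delta=3\Theta_\delta$. Consider the natural map of vector bundles on $B'$
\[u:\ \bigoplus_{\delta\in T}L'^{\,2}(-\Theta'_\delta)\longrightarrow L'^{\,2}\,.\]
Say that a vector bundle $P$ on $B'$ is \emph{good} if $u\otimes 1_P$ induces an isomorphism on cohomology in every degree. Ample line bundles on $B'$ have no higher cohomology. So Lemma \ref{one}, applied to $B'$, gives a nonempty open subset $U\subset\Pic^0(B')$ whose elements are good. By the five lemma, an extension of good bundles is good.

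The bundle $F_*\cO_B$ is a successive extension of line bundles $P_1,\dots,P_{3^g}$ in $\Pic^0(B')$. This is well known (compare \cite{Mu}, \S4); let us recall why. The morphism $F$ is a torsor under the finite commutative group scheme $G=\Ker F$, and $F_*\cO_B$ is the bundle associated to the regular representation of $G$. Representations of $G$ are modules over the commutative algebra dual to $\cO(G)$, so the simple ones have dimension $1$. The associated line bundles have finite order, hence lie in $\Pic^0(B')$.

Since $\Pic^0(B')$ is irreducible, it contains an element $\alpha$ such that $\alpha\otimes P_j\in U$ for all $j$. Then $\alpha\otimes F_*\cO_B$ is good. By the projection formula, the resulting isomorphism on $H^0$ is $\mu_3(\beta)$, with $\beta=F^*\alpha$. This proves the first assertion.

For each $\delta\in T$ we have
\[H^0\bigl(B,(L^6\otimes\beta)(-3\Theta_\delta)\bigr)\ \subset\ H^0\bigl(B,(L^6\otimes\beta)(-2\Theta_\delta)\bigr)=s_\delta\cdot H^0(B,L^4\otimes\beta)\,.\]
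Thus the image of the multiplication map contains that of $\mu_3(\beta)$, which is the whole space. Comparing dimensions gives $4^g\dim W\geq 6^g$.
\end{proof}

\subsection{Reduction modulo 3}\label{red}
We say that a complex abelian variety $A$ has \emph{good reduction at $3$} if it is obtained by base change from an abelian scheme over some discrete valuation ring $R\subset\C$ of residue characteristic $3$. For $A$ defined over a number field, potential good reduction at one place above $3$ is enough.

Every $A_\Gamma$ has this property. Indeed $\Gamma$ is a free $\Z[i]$-module, so as an abelian variety $A_\Gamma$ is the $g$-th power of the elliptic curve $y^2=x^3-x$, which is smooth over $\Z[\frac12]$. More generally, an abelian variety of CM type is defined over a number field and has potential good reduction everywhere \cite{ST}.

\begin{prop}\label{lower}
Let $A$ be a complex p.p.a.v. with good reduction at $3$. Then $n(A,K)\geq(3/2)^g$ for every Lagrangian $K\subset A_2$.
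\end{prop}
\begin{proof}
Let $B$, $\Theta$ and $T=\frac12\Z^g/\Z^g$ be as in (\ref{squares}). We are free to replace $R$ by a discrete valuation ring which dominates it in a finite extension of its fraction field. So we may assume that the $2$-torsion points of $A$ extend to sections of the abelian scheme. They are disjoint because $2$ is invertible in $R$. Taking the quotient by those in the kernel of $A\to B$, we get an abelian scheme $\mathcal B$ over $R$ which is a model of $B$. We may also assume that the points of $B[2]$ and the symmetric divisor $\Theta$ are defined over the fraction field of $R$.

The scheme $\mathcal B$ is regular, so the closure $\overline\Theta$ of $\Theta$ is a Cartier divisor, flat over $R$. Its restriction $\Theta^0$ to the geometric special fiber $B^0$ is effective with self-intersection $g!$, hence defines a principal polarization. Reduction is an isomorphism $B[2]\to B^0[2]$ which preserves the Weil pairing, so it maps $T$ onto a Lagrangian subgroup $T^0$.

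The $R$-module $H^0(\mathcal B,\cO(2\overline\Theta))$ is free of rank $2^g$, and its formation commutes with base change. For $\delta\in T$ the divisors $2t_\delta^*\overline\Theta$ and $2\overline\Theta$ are linearly equivalent on the generic fiber. They are therefore linearly equivalent on $\mathcal B$, since the special fiber is an irreducible principal divisor. Choose a section of $\cO(2\overline\Theta)$ with divisor $2t_\delta^*\overline\Theta$. Over $\C$ these sections span the space $W$ attached to $(B,\Theta,T)$, and on $B^0$ they span the space $W^0$ attached to $(B^0,\Theta^0,T^0)$. The rank of a matrix cannot increase under reduction, so by (\ref{span}) and Proposition \ref{three}
\[n(A,K)=\dim W\geq\dim W^0\geq(3/2)^g\,.\qedhere\]
\end{proof}

\section{Gaussian lattices with many vanishing thetanulls}
\subsection{Neighbors}
Products have many vanishing thetanulls. To get indecomposable examples we pass to a neighboring lattice, in the sense of Kneser. Let $\Gamma$ and $\Gamma'$ be two lattices in the hermitian space $(V,H)$, on each of which $E$ is integral and unimodular. Assume that $\Gamma_0:=\Gamma\cap\Gamma'$ has index $2$ in both, and put $A=V/\Gamma$, $A'=V/\Gamma'$.

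\begin{lem}\label{nb}
Let $M$ be a subgroup of $\Gamma_0$ containing $2\Gamma+2\Gamma'$, with $E(M,M)\subset2\Z$. Put $I=M/2\Gamma$ and $I'=M/2\Gamma'$. Then $n(A',I')\leq2\,n(A,I)$.
\end{lem}
\begin{proof}
Let $q'$ be a theta characteristic of $A'$ vanishing on $M$. It vanishes on $2\Gamma$, and $E(\Gamma_0,2\Gamma)\subset2\Z$, so its restriction to $\Gamma_0$ factors through the hyperplane $\Gamma_0/2\Gamma$ of $A_2$. This restriction has exactly two extensions $q_1,q_2$ to theta characteristics of $A$, and both belong to $\Q(I)$.

The entire functions which satisfy (\ref{auto}) for $q'$ and all $\gamma\in\Gamma_0$ form a space of dimension $2$, because the Pfaffian of $E$ on $\Gamma_0$ is $2$. This space contains $\theta_{q'}$, $\theta_{q_1}$ and $\theta_{q_2}$. The last two are linearly independent, having different factors of automorphy for $\Gamma$. So $\theta_{q'}(0)\neq0$ implies $\theta_{q_j}(0)\neq0$ for some $j$. Finally, a given form on $\Gamma$ agrees on $\Gamma_0$ with at most two forms $q'$.
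\end{proof}

\subsection{Examples}\label{ex}
We identify $\C^g$ with the euclidean space $\R^{2g}$, with orthonormal basis $(e_j)$ and $ie_{2j-1}=e_{2j}$; thus $E(x,y)=ix\cdot y$. We denote by $D_n\subset\Z^n$ the lattice of vectors whose coordinates have even sum.

\medskip
1) Let $\Gamma=\Z[i]^g$. Then $A_\Gamma$ is a product of $g$ elliptic curves, so $n(A_\Gamma,0)=3^g$. By Lemma \ref{mean}\,$b)$ there is a Lagrangian $K$ with
\[n(A_\Gamma,K)\leq\frac{2\cdot3^g}{2^g+1}<2\Bigl(\frac32\Bigr)^g\,.\]

\medskip
2) Let $g$ be even and $w=\frac12(e_1+\dots+e_{2g})$. The lattice $\Gamma_{2g}=D_{2g}+\Z w$ is a unimodular Gaussian lattice; it is indecomposable for $g>2$, and even if $4\mid g$ (\cite{B}, 1.2).

We apply Lemma \ref{nb} with $\Gamma=\Z[i]^g$, $\Gamma'=\Gamma_{2g}$, $\Gamma_0=D_{2g}$ and $M=2\Gamma+2\Gamma'=2\Gamma+2\Z w$. The spaces $I$ and $I'$ have dimension $1$, and $I$ is spanned by $2w=(1+i,\dots,1+i)$. The three even forms on $\Z[i]/2\Z[i]$ take the values $0,0,1$ at $1+i$. Hence $n(A,I)=\frac12(3^g+1)$, and $n(A',I')\leq3^g+1$. By Lemma \ref{mean}\,$b)$, with $r=g-1$, there is a Lagrangian $K\supset I'$ such that
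\[n(A_{\Gamma_{2g}},K)\leq\frac{2(3^g+1)}{2^{g-1}+1}<4\Bigl(\frac32\Bigr)^g\,.\]

\medskip
3) Let $g=4m$ and $\Gamma=E_8^m$, where $E_8=\Gamma_8=D_8+\Z s$ with $s=\frac12(e_1+\dots+e_8)$. For $m=1$ we have $n(A_\Gamma,A_i)\leq16-b_4=6$ by \cite{B}, and equality holds by Proposition \ref{sum}. Therefore $n(A_\Gamma,A_i)=6^m$ for all $m$.

\medskip
4) We keep the notation of Example 3, and assume $m\geq3$. Let $\Gamma_0\subset E_8^m$ be the sublattice of index $2$ formed by the vectors which have an even number of components outside $D_8$. Put
\[c=s-e_1\ ,\qquad v=(c,\dots,c)\ ,\qquad \Gamma'=\Gamma_0+\Z v\,.\]
The vectors $2c$ and $ic-c$ lie in $D_8$, while $c\notin E_8$. So $\Gamma'$ is stable under $i$, and $\Gamma\cap\Gamma'=\Gamma_0$ has index $2$ in $\Gamma'$. We have $c\cdot c=2$, $c\cdot s=\frac32$ and $c\cdot D_8\subset\Z$, hence $v\cdot v=2m$ and $v\cdot\Gamma_0\subset\Z$. Thus $\Gamma'$ is an even Gaussian lattice. It is unimodular, since it has the same covolume as $\Gamma$.

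\begin{prop}\label{inv}
The lattice $\Gamma'$ of Example $4$ is indecomposable, and $A'=A_{\Gamma'}$ satisfies $n(A',A'_i)\leq2(6^m+8^m)$.
\end{prop}
\begin{proof}
The components of a vector in $v+\Gamma_0$ lie in $c+D_8$ or $e_1+D_8$, so its square is at least $m\geq3$. A vector of $\Gamma_0$ outside $D_8^m$ has square at least $4$. Therefore the vectors of square $2$ in $\Gamma'$ are the roots of $D_8^m$. In an orthogonal decomposition of $\Gamma'$ each of them lies in one summand. As the root system $D_8$ is irreducible, each summand spans a sum of some of the $m$ blocks $\R^8$. Suppose that two blocks belong to different summands. The vector with component $s$ in these two blocks and $0$ elsewhere is in $\Gamma'$, but its projections to the summands are not, a contradiction.

Since $i$ acts trivially on the groups $\Gamma/\Gamma_0$ and $\Gamma'/\Gamma_0$, we have $(1-i)(\Gamma+\Gamma')\subset\Gamma_0$. So $M:=(1+i)\Gamma_0$ contains $2\Gamma+2\Gamma'$; moreover $E(M,M)=2E(\Gamma_0,\Gamma_0)\subset2\Z$. The corresponding spaces $I$ and $I'$ are hyperplanes in $A_i$ and $A'_i$, and Lemma \ref{nb} gives
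\[n(A',A'_i)\leq n(A',I')\leq2\,n(A,I)\,.\]
Let $\ell$ be the linear form on $A_i$ with kernel $I$. Its restriction $\ell_j$ to each of the $m$ factors is nonzero. A form $q=(q_1,\dots,q_m)$ in $\Q(I)$ restricts on $A_i$ either to $0$ or to $\ell$. Forms of the first kind contribute $6^m$ to $n(A,I)$, by Example 3. For those of the second kind, $q_j$ is one of the $16$ forms extending $\ell_j$, and by (\ref{arf}) only $8$ of these are even. They contribute at most $8^m$.
\end{proof}

\subsection{The main results}
\begin{thm*}
Let $M_g$ be the largest cardinality of a syzygetic set of vanishing thetanulls of $A_\Gamma$, where $\Gamma$ runs over the unimodular Gaussian lattices of rank $2g$.

$a)$ For all $g\geq1$ we have
\[2^g-2\Bigl(\frac32\Bigr)^g\ <\ M_g\ \leq\ 2^g-\Bigl(\frac32\Bigr)^g\,.\]
The upper bound holds for every p.p.a.v. of dimension $g$ with good reduction at $3$.

$b)$ For $g\geq4$ even, the indecomposable p.p.a.v. $A_{\Gamma_{2g}}$ has a syzygetic set of more than $2^g-4(3/2)^g$ vanishing thetanulls.

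$c)$ For $g=4m\geq12$, there is an indecomposable even unimodular Gaussian lattice of rank $2g$ with at least $2^g-2(6^m+8^m)$ vanishing $i$-invariant thetanulls.
\end{thm*}
\begin{proof}
By Lemma \ref{mean}\,$a)$ a syzygetic set lies in some $\Q(K)$, which contains $2^g-n(A,K)$ vanishing thetanulls. So the upper bound is Proposition \ref{lower}. The lower bounds are given by Examples 1 and 2 and by Proposition \ref{inv}.
\end{proof}

\begin{cor*}
Let $g$ be a positive multiple of $4$. The number $b_g$ is the maximal cardinality of a syzygetic set of vanishing thetanulls on a $g$-dimensional p.p.a.v. if and only if $g=4$. For $g\geq8$ it is exceeded on $A_\Gamma$ for some indecomposable even $\Gamma$, and for $g\geq12$ this can be achieved with $i$-invariant thetanulls.
\end{cor*}
\begin{proof}
For $g=4$, Proposition \ref{sum} gives $n(A,K)\geq6$ for every $A$, so the maximum is $10=b_4$. In general $2^{-g}b_g\leq\frac12+2^{-\frac g2-1}$. It remains to apply $b)$ and $c)$, observing that
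\[4\bigl(\tfrac34\bigr)^g+2^{-\frac g2-1}<\tfrac12\ \hbox{ for }g\geq8\ ,\qquad
2\bigl(\tfrac38\bigr)^m+2\bigl(\tfrac12\bigr)^m+2^{-2m-1}<\tfrac12\ \hbox{ for }m\geq3\,.\qedhere\]
\end{proof}

For instance Example 2 gives at least $155$ syzygetic vanishing thetanulls for $g=8$, where $b_8=120$. Example 4 gives at least $2640$ invariant ones for $g=12$, where $b_{12}=2080$. By \cite{B} exactly $b_g$ of the $i$-invariant theta divisors have multiplicity $\equiv2\pmod 4$ at $0$. The additional ones in $c)$, asymptotically one half of the total, therefore have multiplicity a positive multiple of $4$. This is why the congruence of \cite{B} does not detect them.

\section{Complements}
\subsection{Larger affine subspaces}
Proposition \ref{lower} extends to all the spaces $\Q(I)$: in each of them the proportion of nonzero thetanulls is at least $(3/4)^g$.

\begin{prop}
Let $A$ be a p.p.a.v. with good reduction at $3$, and let $I\subset A_2$ be isotropic of dimension $g-r$. Then $n(A,I)\geq2^r(3/2)^g$. For $A=A_{\Z[i]^g}$ and each $r\leq g$, there is such an $I$ with $n(A,I)<(2^r+1)(3/2)^g$.
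\end{prop}
\begin{proof}
Lemma \ref{mean}\,$b)$ and Proposition \ref{lower} give $n(A,I)\geq\frac12\,2^r(3/2)^g$. Apply this to $(A^m,I^{\oplus m})$, take $m$-th roots and let $m$ tend to infinity: the factor $\frac12$ disappears.

Each $\Q(I)$ contains a proportion $(2^r+1)/(2^g+1)$ of the even forms. By transitivity, the mean value of $n(A,I)$ over the isotropic subspaces of dimension $g-r$ is $n(A,0)(2^r+1)/(2^g+1)$. For $A=A_{\Z[i]^g}$ we have $n(A,0)=3^g$, whence the second assertion.
\end{proof}

For $I=0$ we find again the bound $3^g$ of \cite{PS}, which is proved there with no hypothesis on $A$.

\subsection{What remains open}\label{open}
The inequality $n(A,K)\geq(3/2)^g$ is an open condition on $(A,K)$. So it holds for the general member of any irreducible family which contains a p.p.a.v. with good reduction at $3$. We expect it to hold for every complex p.p.a.v., but in that generality we have only Proposition \ref{sum}, which gives $n(A,K)\geq2^{(g+1)/2}$.

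We also do not know the exact order of growth for the particular Lagrangian $A_i$. By Proposition \ref{lower} and Example 3, the minimum of $n(A_\Gamma,A_i)$ over the even unimodular Gaussian lattices of rank $2g$ lies between $(3/2)^g$ and $6^{g/4}=(1.565\ldots)^g$.

\end{document}
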